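\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nn}[1]{\textbf{\##1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\begin{trivlist}\item[]\textbf{Proof.} }
                      {\hfill$\Box$\end{trivlist}}
\renewcommand{\arraystretch}{1.2}
\begin{document}
\begin{center}
{\large\bf HOMOGENEOUS HYPERSURFACES WITH ISOTROPY}\\[8pt]
{\large\bf AND THEIR QUADRIC SECTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\noindent{\bf Abstract:} We give an elementary proof of the
Eastwood--Ezhov classification of non-degenerate homogeneous hypersurfaces with
isotropy in affine four-space. A reflection and a first order linear
differential equation take the place of the computer algebra in the original
argument.}

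\section{Statement of results}\label{results}
\begin{center}\small\begin{tabular}{|l|l|c|l|c|}\hline
 &Equation&Basepoint $(W,X,Y,Z)$&Parameter&Isotropy\\ \hline\hline
\nn{1} &$W=XY+Z^2$                &$(0,0,0,0)$&                   &4\\
\nn{2} &$W^2=XY+Z^2+1$            &$(1,0,0,0)$&                   &3\\
\nn{3} &$W=XY+Z^2+X^3$            &$(0,0,0,0)$&                   &2\\
\nn{4} &$W=XY+Z^2+X^2Z+\alpha X^4$&$(0,0,0,0)$&$\alpha\in\C$      &1\\
\nn{5} &$W=XY+Z^2+XZ^2$           &$(0,0,0,0)$&                   &1\\
\nn{6} &$W^2=XY+X^2Y+X^2Z$        &$(1,1,0,1)$&                   &1\\ \hline
\nn{7} &$W=XY+Z^\alpha$           &$(1,0,0,1)$&$\alpha\ne0,1,2$   &1\\
\nn{8} &$W=XY+e^Z$                &$(1,0,0,0)$&                   &1\\
\nn{9} &$W=XY+\log Z$             &$(0,0,0,1)$&                   &1\\
\nn{10}&$W=XY+Z\log Z$            &$(0,0,0,1)$&                   &1\\ \hline
\nn{11}&$W^2=XY+Z^\alpha$         &$(1,0,0,1)$&$\alpha\ne0,1,2$   &1\\
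\nn{12}&$W^2=XY+e^Z$              &$(1,0,0,0)$&                   &1\\ \hline
\nn{13}&$WZ=XY+Z^\alpha$          &$(1,0,0,1)$&$\alpha\ne0,1,2$   &1\\
\nn{14}&$WZ=XY+Z\log Z$           &$(0,0,0,1)$&                   &1\\
\nn{15}&$WZ=XY+Z^2\log Z$         &$(0,0,0,1)$&                   &1\\ \hline
\nn{16}&$W=XY+Z^2+X^\alpha$       &$(1,1,0,0)$&$\alpha\ne0,1,2,3$ &1\\
\nn{17}&$W=XY+Z^2+e^X$            &$(1,0,0,0)$&                   &1\\
\nn{18}&$W=XY+Z^2+\log X$         &$(0,1,0,0)$&                   &1\\
\nn{19}&$W=XY+Z^2+X\log X$        &$(0,1,0,0)$&                   &1\\
\nn{20}&$W=XY+Z^2+X^2\log X$      &$(0,1,0,0)$&                   &1\\ \hline
\end{tabular}\end{center}
By a \emph{hypersurface} we mean the germ at a basepoint of a smooth analytic
hypersurface in $\C^4$ with non-degenerate second fundamental form. A
\emph{symmetry} is an affine vector field tangent to it. The hypersurface is
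\emph{homogeneous} if its symmetries span its tangent space. Their flows then
allow us to move the basepoint without changing the affine equivalence class.
The symmetries vanishing at the basepoint form the \emph{isotropy}. The
following two theorems are due to Eastwood and Ezhov~\cite{ee}.

\begin{theorem}\label{explicit}
The hypersurfaces in the table are homogeneous, and the last column gives the
dimension of their isotropy. Any homogeneous hypersurface with non-zero isotropy
is affinely equivalent to exactly one of them, with exactly one value
of~$\alpha$ where this parameter occurs.
\end{theorem}

\begin{theorem}\label{series}
For each of the following expansions and each $b\in\C$, there is exactly one
homogeneous hypersurface with that expansion. No shorter truncation
determines it.
\[\begin{array}{ll}
\mathbf{Qd}  &w=2xy+z^2+\OO(5)\\
\mathbf{Sp}  &w=2xy+z^2+(2xy+z^2)^2+\OO(5)\\
\mathbf{I3}  &w=2xy+z^2+x^3+\OO(5)\\
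\mathbf{I2}  &w=2xy+z^2+x^2z+bx^4+\OO(5)\\
\mathbf{I1.1}&w=2xy+z^2+x^2y-2xz^2+\frac12x^3y-x^2z^2+\OO(5)\\
\mathbf{I1.2}&w=2xy+z^2+x^2y-2xz^2+\frac12x^3y+\frac{21}4x^2z^2+\OO(5)\\
\mathbf{I0.1}&w=2xy+z^2+3xyz-z^3
  +\frac94x^2y^2-\frac92xyz^2+\frac{15}{32}bz^4+\OO(5)\\
\mathbf{I0.2}&w=2xy+z^2+3xyz-z^3
  -\frac98(5b-7)x^2y^2+\frac98(5b-9)xyz^2+\frac{15}{32}bz^4+\OO(5)\\
\mathbf{I0.3}&w=2xy+z^2+3xyz-z^3-\frac14(b+1)(b+7)x^2y^2\\
 &\qquad\qquad-\frac14(b^2-7b-26)xyz^2-\frac1{16}(b^2-7b-14)z^4+\OO(5)\\
\mathbf{Inr} &w=2xy+z^2+x^3+x^4+bx^5+\OO(6)
\end{array}\]
Up to affine equivalence, these are precisely the homogeneous hypersurfaces with
non-zero isotropy. The only equivalences among them are the equalities
$\mathbf{I0.1}=\mathbf{I0.2}$ at $b=1$, $\mathbf{I0.1}=\mathbf{I0.3}$ at $b=-4$,
and $\mathbf{I0.2}=\mathbf{I0.3}$ at $b=7/2$.
\end{theorem}

In \cite{ee}, Theorem~\ref{series} is proved by solving, with Gr\"obner bases on
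a computer, the polynomial equations which say that a prospective symmetry
algebra is closed under brackets. Theorem~\ref{explicit} is then obtained by
further computation, or by integrating the algebras with help from the
classification of homogeneous surfaces~\cite{dkr,ee3}.

We take the opposite order and need neither a computer nor any earlier
classification. In \S\ref{normalforms} a reflection shows that, apart from
\nn{4}--\nn{6}, the hypersurface has an equation $Q=h(\ell)$ with $Q$ quadratic
and $\ell$ linear. In \S\ref{first} we find all affine maps between such
hypersurfaces. This gives one differential equation for~$h$, whose solutions are
\nn{3} and \nn{7}--\nn{20}, and it also shows that these are distinct.
Theorem~\ref{series} is deduced in \S\ref{second}, and \S\ref{real} concerns the
real forms.

Several ingredients are borrowed. The preliminary normalisation of the cubic
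terms and the isotropy, and the cases $t=2,3$ below, follow~\cite{ee}. The first
two symmetries in our case $t=1$ are also used there, with coefficients supplied
by the computer. Simplified equations for \nn{5} and \nn{6} appear
in~\cite{eei}. Ezhov, Medvedev, and Schmalz~\cite{ems} treat higher-dimensional
analogues of the cases $t\ne0$ by weights and moving frames. That rotational
symmetry produces a foliation by quadrics is known from the study of pointwise
symmetries by Scharlach, Vrancken, Lu, and Schoels \cite{ls,s,sv,sch}, which
proceeds by integrating the structure equations. The last step of \S\ref{second}
is the standard stabilisation argument for jets (cf.~\cite{dk,ee3}). According
to~\cite{ee}, Mozhei studied the same classification problem by another method;
see~\cite{m}, whose text we have not been able to compare.

\section{Normal forms}\label{normalforms}
Write a hypersurface $\Sigma$ as
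\[w=F(u)=q+F_3+F_4+\cdots,\qquad u=(x,y,z),\quad q=2xy+z^2,\]
with $F_k$ homogeneous of degree~$k$. The shear $u\mapsto u+wv$ adds $q\,\p_vq$
to~$F_3$. Every cubic is uniquely a multiple of $q$ plus a cubic that is
harmonic for $2\p_x\p_y+\p_z^2$, so exactly one shear makes $F_3$ harmonic. We
call the resulting coordinates \emph{normal}. Two systems of normal coordinates
differ by a map $(u,w)\mapsto(Au,\kappa w)$ with $q(Au)=\kappa q(u)$.

If the harmonic cubic $F_3$ is non-zero, it cuts out six points, counted with
multiplicity, on the conic $\{q=0\}$ in the projectivised tangent space. We call
this affine invariant the \emph{divisor} of~$\Sigma$. It depends only on $F_3$
modulo~$q$, so it may be computed before shearing. If $\Sigma$ is given
implicitly by $w+\Phi_2+\Phi_3+\cdots=0$, with $\Phi_k(u,w)$ homogeneous of
degree~$k$, then substitution gives
\begin{equation}\label{implicit}
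F_3\equiv-\Phi_3(u,0)\pmod q.
\end{equation}
In particular, a quadric has $F_3=0$ in normal coordinates.

In normal coordinates, the symmetries are the fields
$V=\p_e+(Au+wv)\cdot\nabla+(L(u)+\kappa w)\p_w$, with $e,v\in\C^3$ and $L$
linear, that satisfy
\begin{equation}\label{tangent}
\p_eF+(Au+Fv)\cdot\nabla F=L+\kappa F.
\end{equation}
The terms of degrees $1,2,3$ read
\begin{equation}\label{low}
\p_eq=L,\qquad \p_eF_3+Au\cdot\nabla q=\kappa q,\qquad
\p_eF_4+Au\cdot\nabla F_3+q\,\p_vq=\kappa F_3.
\end{equation}
If $e=0$, then $L=0$ and $A$ is infinitesimally conformal. Hence $q\,\p_vq$ is
harmonic, and so $v=0$. Thus $V=\tau D+S$, where
$D=x\p_x+y\p_y+z\p_z+2w\p_w$ and $S\in\mathfrak{so}(q)$, and \eqref{tangent}
becomes
\begin{equation}\label{isotropy}
SF_k+(k-2)\tau F_k=0\qquad(k\ge3).
\end{equation}

Suppose first that $\Sigma$ is homogeneous and $F_3=0$. That $\Sigma$ is a
quadric is a case of the Maschke--Pick--Berwald theorem, and here is a direct
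proof. If $q^j$ divides every first derivative of a form of positive degree,
where $j\ge1$, then $q^j$ divides the form by Euler's identity. On
differentiating, we see that $q^{j+1}$ divides it too, since $q$ is irreducible.
As $e$ is arbitrary, \eqref{low} therefore gives $F_4=\lambda q^2$ and
$v=-2\lambda e$. In degree four, \eqref{tangent} now says
$\p_eF_5=-\kappa\lambda q^2$. So $q^3$ divides $F_5$, whence $F_5=0$ and
$\kappa\lambda=0$. It follows that
\[V(w-q-\lambda w^2)=\kappa(w-q-2\lambda w^2)=\kappa(w-q-\lambda w^2)\]
for every symmetry, so $\Sigma$ is the quadric $w=q+\lambda w^2$. This is \nn{1}
if $\lambda=0$ and \nn{2} otherwise. The fields with $A=0$, $\kappa=0$,
$v=-2\lambda e$ show that both are homogeneous. By \eqref{isotropy} their
isotropy has dimension $4$ and $3$, respectively.

Now suppose that $F_3\ne0$ and that $\tau D+S$ is a non-zero element of the
isotropy. By \eqref{isotropy}, $S\ne0$ and $-\tau$ is an eigenvalue of $S$ on
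cubics. Up to conjugation and scale, $S$ is either the nilpotent field
$x\p_z-z\p_y$ or the field $y\p_y-x\p_x$, whose eigenvalues on cubics are
$-3,\dots,3$. After interchanging $x$ and $y$ if need be, the isotropy therefore
contains
\[N=x\p_z-z\p_y\quad\mbox{or}\quad
E_t=(t-1)x\p_x+(t+1)y\p_y+tz\p_z+2tw\p_w,\quad t\in\{0,1,2,3\}.\]
In the second case $F_3$ involves only monomials $x^iy^jz^k$ with $i-j=t$.
Parametrising the conic by $(\sigma^2,-\frac12,\sigma)$, we see that
\begin{equation}\label{mult}
\mbox{the divisor has multiplicities $3+t$ and $3-t$.}
\end{equation}

\begin{theorem}\label{shape}
A homogeneous hypersurface with non-zero isotropy and $F_3\ne0$ is equivalent to
\nn{4}, or to
\begin{equation}\label{pm}
W=XY+X^{\epsilon}Z^2\quad\mbox{at }(0,1,0,0),\qquad\epsilon=\pm1,
\end{equation}
or to a hypersurface $Q=h(\ell)$, where $h'''\not\equiv0$ and $(Q,\ell)$ is of
one of the following types.
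\[\begin{array}{|c|c|c|c|c|}\hline
\mathrm{Type}&\mathrm A&\mathrm B&\mathrm C&\mathrm D\\ \hline
Q&W-XY&W^2-XY&WZ-XY&W-XY-Z^2\\
\ell&Z&Z&Z&X\\ \hline
\end{array}\]
\end{theorem}
\begin{proof}
\emph{The cases $E_0$ and $N$.} Put $l=z$ in the first case and $l=x$ in the
second. Then $F$ is a convergent series in $l$ and~$q$. For $E_0$ this holds
because $F$ is a series in $xy$ and~$z$. The orbits of $N$ with $x\ne0$ are the
parabolas on which $x$ and $q$ are constant, so in that case
$F_k(x,y,z)=F_k(x,0,\pm\sqrt q)$. Hence $F(x,0,z)=\theta(x,z^2)$ for a
convergent series $\theta$, and $F=\theta(x,q)$. In both cases we may solve
for~$q$ and write $\Sigma$ as
\[q=H(l,w),\qquad dH(0)=dw.\]

Choose $e\in\C^3$ with $l(e)=0$ and $q(e)\ne0$, and put $n=\p_eq$. The
reflection of $\C^4$ that reverses $e$ and fixes the hyperplane $\Pi=\{n=0\}$
preserves $q$, $l$, and $w$. It therefore preserves~$\Sigma$. Take a symmetry
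with value $e$ at the origin. Its odd part under the reflection is again a
symmetry, and has the form
\[V=B\,\p_e+n\,\p_v,\]
where $v\in\Pi$ is a constant vector and $B$ is an affine function with
$\p_eB=0$ and $B(0)=1$. Now
\[V(q-H)=n\,(B+\p_vq-\p_vH).\]
The second factor vanishes on $\Sigma$ and is constant in the direction~$e$. But
the equation of $\Sigma$ expresses $n^2$ as a function on~$\Pi$, so $\Sigma$
projects along $e$ onto a neighbourhood of the origin in~$\Pi$. The second
factor therefore vanishes identically. In other words, \emph{$\p_vH$ is an
affine function}. Its value at the origin is $w(v)=1$.

Put $\ell=l-l(v)w$ and regard $H$ as a function of $\ell$ and~$w$. Then
$\p H/\p w=\p_vH$ is affine, so $H$ is a quadratic polynomial plus a function
of~$\ell$. Thus $\Sigma$ has an equation $Q=h(\ell)$ with $Q$ quadratic, and
$h'''\not\equiv0$ by~\eqref{implicit}.

Extend $\ell$ to coordinates $(\xi_1,\xi_2,\xi_3,\ell)$. Completing squares and
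absorbing functions of $\ell$ into~$h$, we obtain
\[Q=\xi_1^2+\dots+\xi_r^2+L_0+\ell L_1,\]
where $L_0,L_1$ are linear forms in $\xi_{r+1},\dots,\xi_3$. They span all such
forms, since otherwise $\Sigma$ would be a cylinder and hence degenerate. In
particular $r\ge1$. If $r=3$ we have type~B, and if $r=1$ we have type~D. If
$r=2$, then $L_0+\ell L_1=(c_0+c_1\ell)\xi_3$. This is type~A when $c_1=0$.
Otherwise it is type~C, with $c_0+c_1\ell$ as the new~$\ell$.

\smallskip\emph{The cases $E_3$ and $E_2$.} The weights of $(x,y,z,w)$ are
$(2,4,3,6)$ and $(1,3,2,4)$. Hence $F=q+cx^3$ or $F=q+cx^2z+c'x^4$, with
$c\ne0$. The flow of $D$ makes $c=1$. We obtain \nn{3}, which is of type~D,
and~\nn{4}.

\smallskip\emph{The case $E_1$.} The weights are $(0,2,1,2)$, so
$F=f(x)y+g(x)z^2$. Since $E_1$ is a symmetry, so is each weight component of any
symmetry. There are therefore symmetries of weights $-2,-1,0$ with values
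$\p_y,\p_z,\p_x$ at the origin. The first has the form $(1+ax)\p_y+2x\p_w$ and
gives $f=2x/(1+ax)$. Taking $2y-aw$ as a new coordinate~$y$ preserves the
weights and turns the equation into
\begin{equation}\label{m}
w=xy+m(x)z^2,\qquad m(0)=1.
\end{equation}
Here $m$ is non-constant, since $\Sigma$ is not a quadric. The other two
symmetries have the forms
\[(1+cx)\p_z+z(c_1\p_y+c_2\p_w),\qquad
(1+kx)\p_x+\nu z\p_z+(k_1y+k_2w)\p_y+(k_3y+k_4w)\p_w.\]
Tangency of the former says $2(1+cx)m=c_2-c_1x$, so $m$ is a M\"obius
transformation. In the tangency condition for the latter, the coefficient of
$x^2y$ gives $k_2=0$, and then the terms in $z^2$ give
$(1+kx)m'=(k_4-2\nu)m$. So the zero and the pole of $m$ cannot both be finite,
and $m=(1+kx)^{\pm1}$ with $k\ne0$. Setting
$(W,X,Y,Z)=(w+y/k,1+kx,y/k,z)$ gives~\eqref{pm}.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}\label{first}
To each type we attach a space $M$ of polynomials in~$\ell$:
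\[M_{\mathrm A}=\langle1,\ell\rangle,\qquad M_{\mathrm B}=0,\qquad
M_{\mathrm C}=\langle\ell,\ell^2\rangle,\qquad
M_{\mathrm D}=\langle1,\ell,\ell^2\rangle.\]
Call $(a,d,c,p)$ \emph{admissible} if $a,c\in\C^*$, $d\in\C$, and
$p=p_0+p_1\ell+p_2\ell^2\in M$, with $d=0$ in type~C. For any admissible data
there is an affine automorphism $\varphi$ with
\begin{equation}\label{moves}
\ell\circ\varphi=a\ell+d,\qquad Q\circ\varphi=cQ+p(\ell).
\end{equation}
Indeed, we may send $(W,X,Y,Z)$ to
\[\begin{array}{ll}
\mathrm A:&(cW+p(Z),\,X,\,cY,\,aZ+d)\\
\mathrm B:&(\sqrt c\,W,\,X,\,cY,\,aZ+d)\\
\mathrm C:&((cW+p_1+p_2Z)/a,\,X,\,cY,\,aZ)\\
\mathrm D:&(cW+dY'+p_0+p_1X,\,aX+d,\,Y',\,\sqrt c\,Z),
           \quad\mbox{where }Y'=(cY-p_2X)/a.
\end{array}\]
Such a map carries $Q=h(\ell)$ to $Q=\tilde h(\ell)$, where
\begin{equation}\label{h}
\tilde h(a\ell+d)=c\,h(\ell)+p(\ell).
\end{equation}
No other changes of $h$ are possible:

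\begin{theorem}\label{rigid}
At a generic point, the divisor of a hypersurface $Q=h(\ell)$ of type
{\rm A--D} with $h'''\not\equiv0$ has multiplicities $(3,3)$ or $(6)$. If an
affine automorphism $\varphi$ carries one such hypersurface to another, then
their types agree, and \eqref{moves} and \eqref{h} hold with admissible data.
\end{theorem}
\begin{proof}
Put $\Phi=Q-h(\ell)$, and mark the second hypersurface with tildes. A
non-degenerate hypersurface lies in no hyperplane. So at a generic point
$h'''\ne0$, and $dQ$ and $d\ell$ are independent. By \eqref{implicit}, the
divisor there is three times the intersection of the conic with the line
$d\ell=0$. This proves the first assertion.

A line is determined by its intersection with a smooth conic. Hence $\varphi$
takes the level surfaces of $\ell$ in $\Sigma$ to those of $\tilde\ell$
in~$\tilde\Sigma$. These surfaces are not planar, because a non-degenerate
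ternary quadratic form cannot vanish on a plane. Each therefore spans its
hyperplane, and so $\tilde\ell\circ\varphi=a\ell+d$. On such a hyperplane,
$\Phi$ and $\tilde\Phi\circ\varphi$ are polynomials of degree two vanishing on
the same non-planar surface, so they are proportional. The factor is the ratio
of their quadratic parts, which does not depend on the hyperplane. Thus
$\tilde\Phi\circ\varphi=c\,\Phi$ for a constant $c\ne0$. That is,
\[\tilde Q\circ\varphi-cQ=\tilde h(a\ell+d)-c\,h(\ell),\]
and both sides equal a polynomial $p(\ell)$ of degree at most two.

On the hyperplanes $\ell=\mathrm{const}$, the quadratic part of $Q$ has rank
$2,3,2,1$ in types A, B, C, D. In type~A the restrictions of $Q$ to these
hyperplanes have no critical points. In type~C they have critical points just
when $\ell=0$, with critical value~$0$. So the types agree, and $d=p(0)=0$ in
type~C. In type~B each restriction has the single critical value~$0$, so $p=0$.
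In type~A the quadratic part of $cQ+p(\ell)$ on $\C^4$ must have rank two, so
$p_2=0$.
\end{proof}

\emph{Completeness for types {\rm A--D}.} If $Q=h(\ell)$ is homogeneous, some
symmetry moves~$\ell$. Apply Theorem~\ref{rigid} to its flow and differentiate
\eqref{h}, with $\tilde h=h$, at time zero. We obtain
\begin{equation}\label{ode}
(a_1\ell+a_0)h'-\lambda h\in M,\qquad(a_1,a_0)\ne(0,0),
\end{equation}
with $a_0=0$ in type~C. For $\alpha\in\C$ define
\[h_\alpha=\begin{cases}\ell^\alpha&\mbox{if }\ell^\alpha\notin M,\\
\ell^\alpha\log\ell&\mbox{if }\ell^\alpha\in M,\end{cases}
\qquad\mbox{and put}\quad h_\infty=e^\ell.\]
If $a_1\ne0$, an admissible translation reduces \eqref{ode} to
$\ell h'-\alpha h\in M$, and we move the basepoint off $\ell=0$. The operator
$\ell\,d/d\ell-\alpha$ has kernel $\langle\ell^\alpha\rangle$, multiplies
$\ell^j$ by $j-\alpha$, and sends $\ell^\alpha\log\ell$ to~$\ell^\alpha$. So $h$
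is a multiple of $h_\alpha$ modulo~$M$.

If $a_1=0$, take $a_0=1$. The type is not~C, so $d/d\ell$ acts nilpotently
on~$M$. When $\lambda\ne0$, it follows that $h$ is a multiple of
$e^{\lambda\ell}$ modulo~$M$. When $\lambda=0$, the condition $h'''\not\equiv0$
forces type~D, with $h$ a multiple of $h_3$ modulo~$M$.

By \eqref{h} we may now take $h=h_\alpha$. Discarding the quadratic $h_\alpha$
leaves the following.
\begin{equation}\label{list}
\begin{array}{|c|l|l|}\hline
\mbox{Type}&\alpha\in\C\cup\{\infty\}&\mbox{Entries}\\ \hline
\mathrm A&\alpha\ne2&\mbox{\nn{7}--\nn{10}}\\
\mathrm B&\alpha\ne0,1,2&\mbox{\nn{11}, \nn{12}}\\
\mathrm C&\alpha\ne0,\infty&\mbox{\nn{13}--\nn{15}}\\
\mathrm D&\mbox{all }\alpha&\mbox{\nn{3}, \nn{16}--\nn{20}}\\ \hline
\end{array}
\end{equation}

\emph{Homogeneity and basepoints.} In each case of \eqref{list}, solving for $W$
shows that the equation is non-degenerate at the tabulated basepoint. We have
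$h_\alpha(a\ell)\equiv a^\alpha h_\alpha(\ell)$ modulo $M$, and
$e^{\ell+d}=e^de^\ell$. So \eqref{moves} supplies symmetries that move~$\ell$.
The same maps take any non-zero value of~$\ell$, on any branch of~$h_\alpha$, to
$\ell=1$ on the principal branch. For $h_\infty$ and for \nn{3} we use
translations instead, and reach $\ell=0$.

At these values of $\ell$ the level surface is a smooth connected quadric. Let
$\p_1,\p_2,\p_3$ be the derivatives in the coordinates other than~$\ell$. The
three affine fields
\[(\p_iQ)\p_j-(\p_jQ)\p_i\qquad(i<j)\]
annihilate $Q$ and $\ell$, and span each tangent plane of this quadric. Hence
the hypersurface is homogeneous, and its basepoint can be moved to the tabulated
one. In each type the three fields are linearly independent over~$\C$, so the
isotropy is non-zero.

The hypersurfaces \nn{4} and \eqref{pm} have isotropy containing $E_2$ and
$E_1$, respectively. They all admit the symmetry $\p_Y+X\p_W$, together with
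\[\begin{array}{lll}
\mbox{\nn{4}}:&\p_Z-X\p_Y+2Z\p_W,\quad
   &\p_X-4\alpha X\p_Z+(8\alpha-2)Z\p_Y+Y\p_W,\\
\epsilon=1:&\p_Z-2Z\p_Y,&X\p_X-Y\p_Y-\frac12Z\p_Z,\\
\epsilon=-1:&X\p_Z+2Z\p_W,&X\p_X-Y\p_Y+\frac12Z\p_Z.
\end{array}\]
These fields are transitive on \nn{4} and on the part of \eqref{pm} where
$X\ne0$. Moreover, \nn{5} and \nn{6} are \eqref{pm} with $\epsilon=1$ and
$\epsilon=-1$, since they can be written
\[W+Y=(1+X)Y+(1+X)Z^2\quad\mbox{and}\quad Y=X(-Y-Z)+X^{-1}W^2.\]
Thus every entry is homogeneous with non-zero isotropy, and by
Theorem~\ref{shape} the table is complete.

\emph{Distinctness.} Only \nn{1} and \nn{2} have $F_3=0$, and their isotropy
distinguishes them. By \eqref{mult} and Theorem~\ref{rigid}, the multiplicities
of the divisor separate the rest into three groups: $(5,1)$ for \nn{4}; $(4,2)$
for \nn{5} and \nn{6}; and $(3,3)$ or $(6)$ for~\eqref{list}.

Within \eqref{list}, Theorem~\ref{rigid} shows that the type is an invariant, as
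is $h'''$ up to scale and affine substitution. Since $h_\alpha'''$ is a non-zero
multiple of $\ell^{\alpha-3}$ or of $e^\ell$, it determines~$\alpha$.

An equivalence between \nn{5} and \nn{6} would extend to the irreducible cubics
$W=XY+XZ^2$ and $XW=X^2Y+Z^2$ in~$\C^4$. The first is smooth and the second is
singular, so there is none.

Finally, \nn{4} reads $w=q+x^2z+\alpha x^4$ in normal coordinates. An
equivalence between two of these fixes both points of the divisor. It therefore
preserves the $x$- and $y$-axes and their orthogonal complement, and so is
diagonal. It scales $w$, $z^2$, and $x^2z$ by a common factor, and hence scales
$x^4=(x^2z)^2/z^2$ by that factor too. So it preserves~$\alpha$.

\emph{Dimension of the isotropy.} Let $F_3\ne0$. By \eqref{isotropy} with $k=3$,
the field $S$ determines $\tau$ and fixes each point of the divisor. Now
$\mathfrak{so}(q)$ acts on the conic as $\mathfrak{sl}_2$ acts on the projective
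line. So the solutions of this one equation form a space of dimension at most
one, unless the divisor is a single point, when the dimension is at most two. If
the isotropy has dimension two, its fields $S$ fill out the stabiliser of that
point, which contains a non-zero semisimple element. The isotropy then contains
some $E_t$, and $t=3$ by~\eqref{mult}. So $\Sigma$ is \nn{3}, which does admit
both $E_3$ and~$N$. This completes the proof of Theorem~\ref{explicit}.

\section{Proof of Theorem~\ref{series}}\label{second}
We first give an exact equation for each expansion and identify it in the table.
For \textbf{Qd}, \textbf{Sp}, \textbf{I3}, and \textbf{I2} take
\[w=q,\qquad w=q+w^2,\qquad w=q+x^3,\qquad w=q+x^2z+bx^4.\]
These are \nn{1}--\nn{4}, with $\alpha=b$. For \textbf{I1.1} and \textbf{I1.2}
take
\[(1-\tfrac12x)w=2xy+(1-\tfrac52x)z^2\quad\mbox{and}\quad
(1-\tfrac12x)w=2xy+(1+\tfrac52x)^{-1}z^2.\]
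Geometric series give the stated expansions. With $2y+\frac12w$ as a new~$y$,
these equations have the form \eqref{m}, so they are \nn{5} and~\nn{6}.

For the remaining cases write $P_\mu(\ell)=(1+a\ell)^{\mu/a}$, read as
$e^{\mu\ell}$ when $a=0$. Thus $P_\mu'=\mu P_{\mu-a}$. For \textbf{Inr} put
$a=4-5b$ and take $w=q+h(x)$, where $h=\OO(3)$ and
\[h'''=6P_4(x)=6+24x+60bx^2+\cdots.\]
This has the required expansion and is of type~D with $\alpha=3+4/a$.

For the three families \textbf{I0} take
\begin{equation}\label{model}
w=2xy+\beta\ell w+\gamma w^2+g(\ell),\qquad\ell=z+sw,\quad
s=\tfrac34-\tfrac12\beta,
\end{equation}
where $g=\ell^2+\OO(3)$, $g'''=-15P_{\mu-3a}$, and the constants are
\[\begin{array}{|c|c|c|c|c|}\hline
&a&\mu&\beta&\gamma\\ \hline
\mathbf{I0.1}&\frac34(b+4)&2a-\frac{15}2&0&0\\
\mathbf{I0.2}&\frac34(9-4b)&a-\frac{15}4&-\frac12\mu&\frac1{16}\mu(2a-\mu)\\
\mathbf{I0.3}&-\frac12(b+4)&-\frac{15}2&-a&0\\ \hline
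\end{array}\]
In the first row $g''=2P_{\mu-2a}$, so \eqref{model} is the entry of
\eqref{list} of type~A with $\alpha=\mu/a$. In the second row
$(1-\beta\ell)^2-4\gamma g=P_\mu$, as one sees by comparing $2$-jets and third
derivatives. When $\gamma\ne0$, \eqref{model} is therefore
\[(1-\beta\ell-2\gamma w)^2=-8\gamma xy+P_\mu(\ell),\]
of type~B with $\alpha=\mu/a$. In the third row $g=(1+a\ell)j$, where
$j=\ell^2+\OO(3)$ and $j''=2P_{\mu-3a}$, because this product has third
derivative $2\mu P_{\mu-3a}$. When $a\ne0$, \eqref{model} is therefore
$(1+a\ell)w=2xy+(1+a\ell)j$, of type~C with $\alpha=\mu/a$.

The exceptions are $b=1,\frac72$ in the second row and $b=-4$ in the third. At
these values the constants $(a,\mu,\beta,\gamma)$ coincide with those of the
first, third, and first rows, respectively. These are the three overlaps.

To expand \eqref{model}, put $r=\gamma+s(\frac32-s)$ and $k=\frac58(3a-\mu)$.
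The equation becomes
\[w=q+\tfrac32zw+rw^2-\tfrac52\ell^3+k\ell^4+\OO(5).\]
Hence $F_3=\frac32zq-\frac52z^3=3xyz-z^3$ and
\[F_4=\tfrac32zF_3+rq^2-\tfrac{15}2sz^2q+kz^4
=4rx^2y^2+(4r+\tfrac92-15s)xyz^2+(r-\tfrac32-\tfrac{15}2s+k)z^4.\]
In the three rows, $(r,s,k)$ equals
\[\left(\tfrac9{16},\tfrac34,\tfrac{15(b+14)}{32}\right),\qquad
\left(\tfrac{9(7-5b)}{32},\tfrac{3(2-b)}4,\tfrac{15(23-8b)}{32}\right),\qquad
\left(-\tfrac{(b+1)(b+7)}{16},-\tfrac{b+1}4,\tfrac{15(1-b)}{16}\right),\]
which gives the quartic terms in Theorem~\ref{series}. We have found the
following correspondence.
\[\begin{array}{|l|c|l|}\hline
\mbox{Normal form}&\mbox{Type}&\alpha\\ \hline
\mathbf{I0.1}&\mathrm A&(2b-2)/(b+4)\\
\mathbf{I0.2},\ b\ne1,\frac72&\mathrm B&(4b-4)/(4b-9)\\
\mathbf{I0.3},\ b\ne-4&\mathrm C&15/(b+4)\\
\mathbf{Inr}&\mathrm D&(15b-16)/(5b-4)\\ \hline
\end{array}\]
Each entry of \eqref{list} other than \nn{3} occurs exactly once. By
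Theorem~\ref{explicit}, our equations thus form a complete list, with no
equivalences besides the three overlaps.

It remains to show that the expansions determine the hypersurfaces. For
\textbf{Qd} and \textbf{Sp} this was done in \S\ref{normalforms}. Let $\Sigma$
be one of the other hypersurfaces just written down, and put $n=5$ for
\textbf{Inr} and $n=4$ otherwise. Let $\Sigma'$ be homogeneous with the same
$n$-jet. Given a symmetry $V'$ of $\Sigma'$, choose a symmetry $V$ of $\Sigma$
with the same value at the origin. Then $V'-V$ has $e=0$ and satisfies
\eqref{tangent} in degrees less than~$n$. So it is a field $\tau D+S$ satisfying
\eqref{isotropy} for $k<n$.

By the dimension count at the end of \S\ref{first}, the equation with $k=3$
already defines the isotropy of~$\Sigma$, except for \textbf{Inr}. There it
defines $\langle N,E_3\rangle$, and the equation with $k=4$ leaves only
$\langle N\rangle$. In every case, then, $V'$ is a symmetry of~$\Sigma$. As
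$\Sigma'$ is the orbit of the origin under its symmetries, $\Sigma'=\Sigma$.
Finally, the list shows that each expansion shares its truncation one order
lower with a different member of the list. This proves Theorem~\ref{series}.

\section{Remarks on the real case}\label{real}
Let $\Sigma$ be a real homogeneous hypersurface with non-zero isotropy, other
than a quadric. If its complexification is \nn{4}, \nn{5}, or \nn{6}, the two
points of the divisor have different multiplicities and so are real. We may then
choose real normal coordinates in which $E_2$ or $E_1$ is a symmetry, and the
proof of Theorem~\ref{shape} applies over~$\mathbb R$. Thus $\Sigma$ is \nn{4},
\nn{5}, or \nn{6} as written, with $\alpha$ real.

Otherwise, apply the proof of Theorem~\ref{rigid} to the equation $Q=h(\ell)$
and its complex conjugate. It shows that $d\ell$ and $Q-h(\ell)$ are
proportional to their conjugates, so $\ell$, $Q$, and $h$ may be taken real. We
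now complete squares and solve \eqref{ode} over~$\mathbb R$, arranging that
$\ell>0$ when $\alpha$ is finite. The only new features are the signature of the
quadratic part of $Q$ on the hyperplanes $\ell=\mathrm{const}$, and the fact
that $c$ in \eqref{moves} can be negative only when this signature is $(1,1)$.
Hence $\Sigma$ is one of the following, with $\alpha\in\mathbb R\cup\{\infty\}$
restricted as in~\eqref{list}.
\[\begin{array}{|c|ll|}\hline
\mathrm A&W=XY+h_\alpha(Z)&W=X^2+Y^2\pm h_\alpha(Z)\\
\mathrm B&W^2=XY\pm h_\alpha(Z)&W^2+X^2+Y^2=h_\alpha(Z)\\
\mathrm C&WZ=XY+h_\alpha(Z)&WZ=X^2+Y^2\pm h_\alpha(Z)\\
\mathrm D&W=XY+Z^2\pm h_\alpha(X)\quad&\\ \hline
\end{array}\]
All of these are homogeneous with non-zero isotropy, since their
complexifications are. For \nn{3} the two signs are equivalent. The equations
$W^2+X^2+Y^2=h_\alpha(Z)$, whose level surfaces are ellipsoids, should be added
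to rows \nn{11} and \nn{12} of the real table in the arXiv version of~\cite{ee}.

\end{document}
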